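# Finite Morphisms of Perfectoid Spaces

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that a morphism of perfectoid Tate rings is finite if and only if its tilt is finite. The same holds for morphisms topologically of finite type, and integral morphisms of perfectoid Huber pairs have integral tilts. We also identify the finite perfectoid algebras as the uniform unramified ones, and extend the finiteness assertion of the almost purity theorem to them, with no flatness hypothesis. The main tool is a trace map on the perfectoidization of a finite free algebra, defined point by point on the Berkovich spectrum and glued by arc-descent.

# Chapter 1. Introduction

## 1.1 Finite Morphisms

Fontaine and Wintenberger [FW79] discovered that the finite extensions of a sufficiently ramified $p$-adic field match those of a field of characteristic $p$. Scholze [Sch12] and Kedlaya–Liu [KL15, KL16] turned this into the tilting equivalence, which identifies perfectoid algebras over a perfectoid ring $A$ with perfectoid algebras over a ring $A^\flat$ of characteristic $p$. Tilting respects multiplication exactly, but addition only modulo $p$. It is therefore not clear which linear properties of a morphism survive it.

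We first fix some language. Let $p$ be a prime. All Tate rings below are complete. We write $A^\circ$ and $A^{\circ\circ}$ for the power-bounded and the topologically nilpotent elements of $A$, and call $A$ *uniform* if $A^\circ$ is bounded. A uniform Tate ring is *perfectoid* if it has a topologically nilpotent unit $\varpi$ such that $\varpi^p$ divides $p$ in $A^\circ$ and Frobenius is surjective on $A^\circ/\varpi^p$. Its *tilt* is $A^\flat=\lim_{a\mapsto a^p}A$, and $a\mapsto a^\sharp$ denotes the projection $A^\flat\to A$. We may choose $\varpi=t^\sharp$ with $t\in A^\flat$. Then $\sharp$ induces a ring isomorphism
$$B^{\flat\circ}/t\;\simeq\;B^\circ/\varpi \tag{1}$$
for every perfectoid $A$-algebra $B$.

Two kinds of finite morphisms are known to behave well under tilting.

- Finite étale morphisms do, by the almost purity theorem [Sch12, Theorem 7.9], [KL15, §3.6].
- Surjections do [KL15, §3.6]. Moreover, Bhatt and Scholze showed that every Zariski closed subset comes from a surjection [BS22, Theorem 7.4 and Remark 7.5].

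The question whether arbitrary finite morphisms are preserved goes back, to our knowledge, to Kedlaya's problem list [Ked]. We answer it affirmatively.

**Theorem 1** (Finite morphisms – Corollary 3.1.4). *A morphism $A\to B$ of perfectoid Tate rings is finite if and only if $A^\flat\to B^\flat$ is finite.*

One direction follows from a standard argument. If $B^\flat$ is finite, then $B^{\flat\circ}$ is finitely generated up to some power $t^c$. Extracting $p$-th roots makes $c$ less than $1$, and then (1) applies. In the other direction $B^\circ$ is again finitely generated up to some $\varpi^c$. However, there is no Frobenius with which to shrink $c$, and for $c\ge1$ this says nothing modulo $\varpi$. The substance of Theorem 1 is that $c$ can be shrunk all the same.

**Theorem 2** (Almost finiteness – Corollary 3.1.5). *Let $A\to B$ be a finite morphism of perfectoid Tate rings. There is an integer $r$ such that, for every positive $\varepsilon\in\mathbf Z[1/p]$, there are $b_1,\dots,b_r\in B^\circ$ with*
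$$\varpi^\varepsilon B^\circ\subset A^\circ b_1+\dots+A^\circ b_r .$$

We can also say which finite algebras are perfectoid. Call a finite $A$-algebra $C$ *unramified* if $\Omega_{C/A}=0$; we do not ask for finite presentation. By [BS22], every finite $A$-algebra $C$ has a universal map to a perfectoid $A$-algebra $C_{\mathrm{perfd}}$.

**Theorem 3** (Classification – Corollary 3.1.6). *Let $A$ be a perfectoid Tate ring and $C$ a finite $A$-algebra.*

1. *If $C$ is unramified, then $C\to C_{\mathrm{perfd}}$ is surjective.*
2. *Suppose that $C$ is a Tate ring and $A\to C$ is continuous. Then $C$ is perfectoid if and only if it is uniform and unramified over $A$.*

**Example 1.1.1.** Let $K$ be a perfectoid field, with $p$ odd, and let $A=K\langle X^{1/p^\infty},Y^{1/p^\infty}\rangle$. The parametrization $X=S^2-1$, $Y=S^3-S$ of the nodal cubic gives a finite unramified map $K\langle X,Y\rangle\to K\langle S\rangle$. Let $C$ be its base change to $A$, and put $B=C_{\mathrm{perfd}}$. The geometric fibres of $A\to B$ have zero, one or two points, and all three cases occur. So this map is neither finite étale nor surjective. By Theorems 3 and 1, both it and its tilt are finite.

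Here is the idea of the proofs. In characteristic $p$, almost purity is proved by combining the trace with the idempotent of the diagonal, an argument of Faltings developed in [GR03, §3.5] and [Sch12, §5]. A finite algebra that is not flat has no trace. We therefore write it as a quotient of a finite free algebra, which will in general be branched elsewhere, and use the trace of the latter. To obtain integral estimates we need this trace on the perfectoidization.

**Theorem 4** (Traces – Proposition 2.2.2 and Corollary 2.2.3). *Let $C$ be a finite free algebra over a perfectoid Tate ring $A$. Then elements of $C_{\mathrm{perfd}}$ have characteristic polynomials over $A$, and elements of its tilt have characteristic polynomials over $A^\flat$. In particular, the trace of $C$ extends to an $A$-linear map $C_{\mathrm{perfd}}\to A$ preserving power-bounded elements.*

We obtain these polynomials by descent from a cover on which $C$ splits, in the manner of the transfers of Suslin–Voevodsky [SV96]. The descent statement we use is arc-descent [BM21, BS22] in the form given by Castano [Cas23], in which covers are surjections of Berkovich spectra. Our cover is the product of residue fields considered there.

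## 1.2 Finite Type and Integral Morphisms

The same method treats the two usual weakenings of finiteness. Recall that $A\to B$ is *topologically of finite type* if it extends to a continuous surjection $A\langle T_1,\dots,T_n\rangle\to B$. No $p$-power roots of the variables are allowed.

**Theorem 5** (Finite type – Theorem 3.2.2). *A morphism of perfectoid Tate rings is topologically of finite type if and only if its tilt is.*

**Theorem 6** (Integral morphisms – Theorem 3.3.2). *Let $(A,A^+)\to(B,B^+)$ be a morphism of perfectoid Tate Huber pairs. If $A^+\to B^+$ is integral, then so is $A^{\flat+}\to B^{\flat+}$.*

We do not know whether the converse of Theorem 6 holds in general.

**Example 1.2.1.** Let $p$ be odd and $B=K\langle S^{1/p^\infty}\rangle$. Let $\sigma$ be the involution $S^{1/p^n}\mapsto -S^{1/p^n}$, with ring of invariants $A=K\langle S^{2/p^\infty}\rangle$. Then $B^\circ$ is integral over $A^\circ$, but $B$ is not finite over $A$.

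Indeed, if $B$ were finite it would be unramified by Theorem 3, so the diagonal would be cut out by an idempotent of $B\otimes_AB$. The image of this idempotent under $b\otimes b'\mapsto b\,\sigma(b')$ would be an idempotent of the domain $B$, equal to $1$ where $S=0$ and to $0$ elsewhere. This is impossible.

## 1.3 Organization

Chapter 2 collects the results we quote, constructs the trace, and derives from it the basic estimate (Proposition 2.3.1). Chapter 3 applies these tools to finite, finite type and integral morphisms, in that order.

# Chapter 2. Branched Covers

In this chapter $A$ is a perfectoid Tate ring and $\varpi=t^\sharp$ is as in the introduction. Section 2.1 sets up notation and recalls perfectoidization and descent. Section 2.2 constructs characteristic polynomials. Section 2.3 shows that restriction from a branched cover to an unramified section has almost finitely generated image modulo $\varpi$. Everything applies equally to $(A^\flat,t)$ in place of $(A,\varpi)$.

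## 2.1 Recollections

Exponents of $\varpi$ and $t$ lie in $\mathbf Z[1/p]$, and $\varpi^\varepsilon=(t^\varepsilon)^\sharp$. A map of $A^\circ$-modules is *almost surjective* if its cokernel is killed by $\varpi^\varepsilon$ for all $\varepsilon>0$. Morphisms of Tate rings are continuous.

Let $R$ be a uniform Tate $A$-algebra. Its Berkovich spectrum $\mathcal M(R)$ consists of the continuous multiplicative seminorms with $|\varpi|=1/2$. A *geometric point* is a morphism $u:R\to L$ to a complete algebraically closed non-archimedean field, normalized by $|u(\varpi)|=1/2$.

We give $R$ the spectral norm $\|f\|=\sup_u|u(f)|$. It defines the topology, its unit ball is $R^\circ$, and $\|\varpi^\varepsilon f\|=2^{-\varepsilon}\|f\|$. If $R$ is perfectoid, then $u$ has a tilt $u^\flat:R^\flat\to L^\flat$, and $\|g\|=\|g^\sharp\|=\sup_u|u^\flat(g)|$ for $g\in R^\flat$.

We use the open mapping theorem over Tate rings [Hub94, Lemma 2.4]. It implies that a Tate $A$-algebra which is finite over $A$ carries the quotient topology from some $A^r$. Hence every $A$-linear map from it to a Tate $A$-algebra is continuous.

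The following facts are standard; see [BMS18, Lemmas 3.20 and 3.21] and [ČS24, §2.1 and Lemma 2.3.1]. Over a perfectoid field, parts 2 and 3 are [Sch12, Proposition 6.18 and Corollary 6.7].

**Proposition 2.1.1.** *Let $R$ and $R'$ be perfectoid $A$-algebras.*

1. *The ring $R^\circ$ is integral perfectoid. Conversely, if $S$ is an integral perfectoid $A^\circ$-algebra with $\varpi$-completion $\widehat S$, then $\widehat S[1/\varpi]$ is a perfectoid $A$-algebra, and $\widehat S\to\widehat S[1/\varpi]^\circ$ is almost surjective. Products of $\varpi$-complete integral perfectoid $A^\circ$-algebras are integral perfectoid.*
2. *The ring $R\widehat\otimes_AR'$ is perfectoid, and $R^\circ\widehat\otimes_{A^\circ}R'^\circ\to(R\widehat\otimes_AR')^\circ$ is almost surjective.*
3. *For every $f\in R$ there is $g\in R^\flat$ such that $\{|f|\le1\}=\{|g^\sharp|\le1\}$ in $\operatorname{Spa}(R,R^\circ)$.*

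**Proposition 2.1.2** (Bhatt–Scholze). *Let $C$ be a finite $A$-algebra. There is a perfectoid $A$-algebra $C_{\mathrm{perfd}}$ under $C$ such that every $A$-algebra map from $C$ to a perfectoid $A$-algebra extends uniquely to a morphism from $C_{\mathrm{perfd}}$. If $C$ is a quotient of $A$, then $A^\circ\to(C_{\mathrm{perfd}})^\circ$ is almost surjective.*

*Proof.* Choose an $A^\circ$-subalgebra $C_0\subset C$, integral over $A^\circ$, with $C_0[1/\varpi]=C$. If $C$ is a quotient of $A$, take the image of $A^\circ$. By [BS22, Theorem 10.11] there is a universal map from $C_0$ to an integral perfectoid ring $S$. By [BS22, Theorem 7.4], the map $A^\circ\to S$ is surjective if $A^\circ\to C_0$ is.

Put $C_{\mathrm{perfd}}=\widehat S[1/\varpi]$. Every $A$-algebra map from $C$ to a perfectoid $A$-algebra $R$ sends $C_0$ into $R^\circ$. Both claims now follow from Proposition 2.1.1(1). ∎

If $B$ is perfectoid and finite over $A$, then $B_{\mathrm{perfd}}=B$ by the automatic continuity noted above. In particular, *a surjection of perfectoid Tate rings is almost surjective on power-bounded elements*.

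Over a perfectoid field, the next statement is a consequence of [Cas23, Theorem 1]. We explain how to get it over any base from v-descent.

**Proposition 2.1.3** (Descent). *Let $R\to R'$ be a morphism of perfectoid $A$-algebras such that $\mathcal M(R')\to\mathcal M(R)$ is surjective. Then $R\to R'$ is an isometry. An element $f\in R'$ lies in $R$ if and only if $u(f)=v(f)$ for all geometric points $u,v:R'\to L$ that agree on $R$. Likewise, $g\in R'^\flat$ lies in $R^\flat$ if and only if $u^\flat(g)=v^\flat(g)$ for all such $u,v$.*

*Proof.* The first claim is clear. Give $R$ and $R'$ their smallest rings of integral elements. A point of the adic spectrum of $R$ is then a point $x\in\mathcal M(R)$ together with a valuation on the residue field of the valued field $\mathcal H(x)$. Valuations extend along field extensions, so the map of adic spectra is surjective.

The structure sheaf is a v-sheaf [Sch17, Theorem 8.7]. Hence $R$ is the equalizer of $R'\rightrightarrows R'\widehat\otimes_RR'$. The target is uniform, and its geometric points are the pairs $(u,v)$. This gives the second claim. For the third, apply the second to each $(g^{1/p^n})^\sharp$. ∎

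We will also need two elementary lemmas.

**Lemma 2.1.4.** *Let $B$ be a perfectoid $A$-algebra, $N$ a $\varpi$-complete $A^\circ$-module, and $\pi:N\to B^\circ$ a linear map. If $\varpi^\varepsilon B^\circ\subset\pi(N)+\varpi B^\circ$ with $0<\varepsilon<1$, then $\varpi^\varepsilon B^\circ\subset\pi(N)$.*

*Proof.* Given $b_0\in B^\circ$, choose recursively $n_k\in N$ and $b_{k+1}\in B^\circ$ with $\varpi^\varepsilon b_k=\pi(n_k)+\varpi b_{k+1}$. Then $\varpi^\varepsilon b_0=\pi\big(\sum_{k\ge0}\varpi^{k(1-\varepsilon)}n_k\big)$. ∎

**Lemma 2.1.5.** *Let $F_1,\dots,F_n\in A[T_1,\dots,T_n]$. Suppose that the homogeneous part of highest degree of $F_i$ is a unit times $T_i^{d_i}$, with $d_i\geq1$. Then $A[T]/(F)$ is a finite free $A$-module.*

*Proof.* The leading forms are a regular sequence. So the associated graded ring for the degree filtration is $A[T]/(T_1^{d_1},\dots,T_n^{d_n})$, which is finite free. ∎

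## 2.2 Characteristic Polynomials

Let $C$ be an $A$-algebra which is free of finite rank $d$, and put $D=C_{\mathrm{perfd}}$.

**Notation 2.2.1.** For a geometric point $x:A\to L$, let $Z_x$ be the finite set of $A$-algebra maps $C\to L$. By Proposition 2.1.2, it is also the set of geometric points $D\to L$ over $x$. For $z\in Z_x$, let $m(z)$ be the dimension of the local factor of $C\otimes_AL$ at $z$. Then for $c\in C$ we have
$$x\big(\det(T-c\mid C)\big)=\prod_{z\in Z_x}(T-z(c))^{m(z)}. \tag{2}$$

**Proposition 2.2.2.** *For $f\in D$ and $g\in D^\flat$ there are unique monic polynomials $\chi_f\in A[T]$ and $\chi_g\in A^\flat[T]$ of degree $d$ such that, for every geometric point $x$ of $A$,*
$$x(\chi_f)=\prod_{z\in Z_x}(T-z(f))^{m(z)},\qquad x^\flat(\chi_g)=\prod_{z\in Z_x}(T-z^\flat(g))^{m(z)}.$$

*Proof.* Uniqueness holds because geometric points separate elements.

Choose one geometric point $x:A\to L_x$ over each point of $\mathcal M(A)$, and put
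$$A'=\Big(\prod_xL_x^\circ\Big)[1/\varpi].$$
This is a perfectoid $A$-algebra, and $\mathcal M(A')\to\mathcal M(A)$ is surjective. For each chosen $x$, list the elements of $Z_x$ as $z_{x,1},\dots,z_{x,d}$, repeating each according to its multiplicity. Every $z_{x,j}$ sends $D^\circ$ into $L_x^\circ$, so these maps assemble into morphisms $s_1,\dots,s_d:D\to A'$. By (2),
$$\prod_{j=1}^d(T-s_j(c))=\det(T-c\mid C)\quad\text{in }A'[T],\text{ for all }c\in C. \tag{3}$$

Now let $u:A'\to L$ be an arbitrary geometric point, and let $x$ be its restriction to $A$. We claim that each $z\in Z_x$ occurs exactly $m(z)$ times among $u\circ s_1,\dots,u\circ s_d$.

Let $c_0,\dots,c_{d-1}$ be a basis of $C$. For distinct $z,z'\in Z_x$, the polynomial $\sum_i(z(c_i)-z'(c_i))X^i$ is nonzero. The elements $x(\varpi)^k$ are pairwise distinct. So for some $k$, the element $c=\sum_i\varpi^{ki}c_i$ takes distinct values at distinct points of $Z_x$. Apply $u$ to (3) for this $c$ and compare roots with (2). This proves the claim.

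By the claim, the image under $u$ of $\prod_j(T-s_j(f))$ is the first product in the statement. Similarly, the image under $u^\flat$ of $\prod_j(T-s_j^\flat(g))$ is the second. Both depend only on $x$. By Proposition 2.1.3, these two polynomials have coefficients in $A$ and $A^\flat$ respectively.

Finally, every geometric point $x:A\to L$ extends to $A'$ after enlarging $L$, because the completed tensor product of two extensions of a complete valued field is nonzero. Enlarging $L$ changes neither $Z_x$ nor the multiplicities. So the formulas hold for all $x$. ∎

**Corollary 2.2.3.**

1. *There is an $A$-linear map $\operatorname{Tr}:D\to A$ with $x(\operatorname{Tr}f)=\sum_{z\in Z_x}m(z)z(f)$ for all $x$. It sends $D^\circ$ into $A^\circ$.*
2. *Every $g\in D^{\flat\circ\circ}$ is a root of a monic polynomial whose other coefficients lie in $A^{\flat\circ\circ}$.*

*Proof.* In part 1, take $\operatorname{Tr}f$ to be minus the coefficient of $T^{d-1}$ in $\chi_f$. In part 2, take $\chi_g$. Linearity, the identity $\chi_g(g)=0$, and the bounds on norms can all be checked at geometric points. ∎

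## 2.3 Unramified Sections

We keep $C$ and $D$ as in Section 2.2.

**Proposition 2.3.1.** *Let $B$ be a perfectoid $A$-algebra and $s:C\to B$ an $A$-algebra map with $\Omega_{C/A}\otimes_CB=0$. Write $s$ also for the induced morphism $D\to B$. Then for every $\varepsilon>0$ there is a finitely generated $A^\circ$-submodule $M\subset B^\circ$ such that*
$$\varpi^\varepsilon s(D^\circ)\subset M+\varpi B^\circ .$$

*Proof.* Let $J$ be the kernel of the map $C\otimes_AB\to B$ given by $c\otimes b\mapsto s(c)b$. It is finitely generated, and $J/J^2\simeq\Omega_{C/A}\otimes_CB=0$. So $J$ is generated by an idempotent $1-e$, and $e(C\otimes_AB)\simeq B$.

Let $y:B\to L$ be a geometric point lying over $x$. After base change along $y$, the idempotent $e$ cuts out a factor $L$ of $C\otimes_AL$, which corresponds to $y\circ s\in Z_x$. Therefore
$$m(y\circ s)=1,\qquad (z\otimes y)(e)=\begin{cases}1&\text{if }z=y\circ s,\\0&\text{for all other }z\in Z_x.\end{cases} \tag{4}$$

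The image of $e$ in $D\widehat\otimes_AB$ is idempotent, hence power-bounded. By Proposition 2.1.1(2) there are finitely many $u_i\in D^\circ$ and $b_i\in B^\circ$ with
$$\Big\|\varpi^\varepsilon e-\sum_iu_i\otimes b_i\Big\|\le\tfrac12 . \tag{5}$$

Let $f\in D^\circ$. Evaluate the element in (5) at $z\otimes y$, multiply by $m(z)z(f)$, and sum over $z\in Z_x$. Each multiplier has absolute value at most $1$. By (4) and Corollary 2.2.3(1) we get
$$\Big|\,y\Big(\varpi^\varepsilon s(f)-\sum_i\operatorname{Tr}(u_if)\,b_i\Big)\Big|\le\tfrac12 .$$
This holds for every $y$, so the element in parentheses lies in $\varpi B^\circ$. Since $\operatorname{Tr}(u_if)\in A^\circ$, we may take $M=\sum_iA^\circ b_i$. ∎

# Chapter 3. Finiteness and Tilting

We keep $A$ and $\varpi=t^\sharp$, and let $B$ be a perfectoid $A$-algebra. In Sections 3.1 and 3.2 we show that being finite and being topologically of finite type can both be read off from $A^\circ/\varpi\to B^\circ/\varpi$. By (1), this makes them invariant under tilting. In Section 3.3 we treat integral morphisms, using characteristic polynomials on the tilt.

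## 3.1 Finite Morphisms

**Lemma 3.1.1.** *If $B$ is finite over $A$, then $\Omega_{B/A}=0$.*

*Proof.* Let $W\subset\Omega_{B/A}$ be the $B^\circ$-submodule generated by $d(B^\circ)$. Every element of $B^\circ$ has the form $c^p+\varpi c'$ with $c,c'\in B^\circ$, and $\varpi$ divides $p$. Hence $W=\varpi W$. It follows that $W$ is a $B$-submodule, and so $W=\Omega_{B/A}$.

By the open mapping theorem and the boundedness of $B^\circ$, there are $b_1,\dots,b_r\in B$ with $B^\circ\subset\sum_iA^\circ b_i$. Then $W\subset\sum_iB^\circ db_i\subset\Omega_{B/A}=W$, so $W$ is finitely generated over $B^\circ$. Since $\varpi$ lies in the Jacobson radical of $B^\circ$, Nakayama's lemma gives $W=0$. ∎

**Lemma 3.1.2.** *Every finite unramified $A$-algebra $E$ is a quotient of a finite free $A$-algebra $C$ with $\Omega_{C/A}\otimes_CE=0$.*

*Proof.* Write $E=A[T_1,\dots,T_n]/I$. Since $\Omega_{E/A}=0$, the map $d:I\to\bigoplus_jE\,dT_j$ is surjective. Choose $f_i\in I$ mapping to $dT_i$, and choose monic polynomials $P_i(T_i)\in I$ of positive degree. For $N\geq 2$ larger than the degrees of all the $f_i$, put
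$$F_i=f_i+P_i(T_i)^N\in I .$$
The element $F_i$ still maps to $dT_i$, because $P_i(T_i)^N\in I^2$. So $C=A[T]/(F)$ satisfies $\Omega_{C/A}\otimes_CE=0$. It is finite free by Lemma 2.1.5. ∎

**Theorem 3.1.3.** *The following are equivalent.*

1. *$B$ is finite over $A$.*
2. *$B\simeq E_{\mathrm{perfd}}$ for some finite unramified $A$-algebra $E$.*
3. *For every $\varepsilon>0$, some finitely generated $A^\circ/\varpi$-submodule of $B^\circ/\varpi$ contains $\varpi^\varepsilon(B^\circ/\varpi)$.*
4. *The condition in part 3 holds for one $\varepsilon$ with $0<\varepsilon<1$.*

*Proof.* $1\Rightarrow2$. Take $E=B$, which is unramified by Lemma 3.1.1.

$2\Rightarrow3$. Write $E=C/\mathfrak a$ as in Lemma 3.1.2, and put $D=C_{\mathrm{perfd}}$. Comparing universal properties gives $B=(D/\mathfrak aD)_{\mathrm{perfd}}$. By Proposition 2.1.2, applied over $D$, the map $s:D^\circ\to B^\circ$ is almost surjective. For any $\delta>0$, Proposition 2.3.1 now gives a finitely generated $M\subset B^\circ$ with
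$$\varpi^{2\delta}B^\circ\subset\varpi^\delta s(D^\circ)\subset M+\varpi B^\circ .$$

$3\Rightarrow4$. This is clear.

$4\Rightarrow1$. Lift the generators to $B^\circ$, apply Lemma 2.1.4 with $N=(A^\circ)^r$, and invert $\varpi$. ∎

**Corollary 3.1.4.** *$B$ is finite over $A$ if and only if $B^\flat$ is finite over $A^\flat$.*

*Proof.* By the isomorphism (1), condition 3 of Theorem 3.1.3 is the same for $A\to B$ and for $A^\flat\to B^\flat$. ∎

**Corollary 3.1.5.** *Suppose that $B$ is finite over $A$, and let $r$ be the size of a finite generating set of the $A^\flat$-module $B^\flat$. For every $\varepsilon>0$, some $A^\circ$-submodule of $B^\circ$ with $r$ generators contains $\varpi^\varepsilon B^\circ$.*

*Proof.* Scale the generators $g_1,\dots,g_r$ into $B^{\flat\circ}$. The open mapping theorem gives $t^cB^{\flat\circ}\subset\sum_iA^{\flat\circ}g_i$ for some $c>0$. Choose $k$ with $\delta=c/p^k<\min(\varepsilon,1)$. Taking $p^k$-th roots and using (1), we obtain
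$$\varpi^\delta B^\circ\subset\sum_iA^\circ\,(g_i^{1/p^k})^\sharp+\varpi B^\circ .$$
Lemma 2.1.4 removes the last term. ∎

**Corollary 3.1.6.** *Let $E$ be a finite $A$-algebra.*

1. *If $E$ is unramified, then $E\to E_{\mathrm{perfd}}$ is surjective.*
2. *If $E$ is a Tate $A$-algebra, then it is perfectoid if and only if it is uniform and unramified.*

*Proof.* For part 1, note that $E_{\mathrm{perfd}}$ is finite by Theorem 3.1.3, and hence unramified by Lemma 3.1.1. Let $\mathfrak m$ be a maximal ideal of $A$. It is closed, so $A/\mathfrak m$ has nonempty Berkovich spectrum. Thus $\mathfrak m$ is the kernel of a geometric point $A\to L$.

Both $E\otimes_AL$ and $E_{\mathrm{perfd}}\otimes_AL$ are finite unramified $L$-algebras. Each is therefore the ring of $L$-valued functions on its set of $L$-points. These two sets agree, by the universal property and automatic continuity. So the cokernel of $E\to E_{\mathrm{perfd}}$ is a finite $A$-module which vanishes modulo every maximal ideal. Hence it is zero.

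In part 2, necessity is Lemma 3.1.1. Conversely, suppose that $E$ is uniform and unramified. Its geometric points separate elements and factor through $E_{\mathrm{perfd}}$. So $E\to E_{\mathrm{perfd}}$ is injective, and it is bijective by part 1. It is a homeomorphism because both sides carry the quotient topology from some $A^r$. ∎

## 3.2 Morphisms Topologically of Finite Type

Lemma 3.1.2 is replaced here by an algebraization statement in the spirit of Elkik [Elk73]. We give $A\langle T\rangle=A\langle T_1,\dots,T_n\rangle$ the Gauss norm, and vectors and matrices the maximum norm.

**Lemma 3.2.1.** *Suppose that $B$ is topologically of finite type over $A$. Then there are a finite free $A$-algebra $C=A[T_1,\dots,T_n]/(F_1,\dots,F_n)$ and an $A$-algebra map $s:C\to B$ such that:*

1. *$\Omega_{C/A}\otimes_CB=0$;*
2. *each $s(T_i)$ lies in $B^\circ$, and $T_i\mapsto s(T_i)$ defines a surjection $A\langle T\rangle\to B$.*

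*Proof.* Choose a surjection $\pi:A\langle T\rangle\to B$, and put $b_i=\pi(T_i)\in B^\circ$. The map $\pi$ does not increase norms. By the open mapping theorem there is $\kappa\geq1$ such that every $c\in B$ has a preimage $\tilde c$ with $\|\tilde c\|\le\kappa\|c\|$.

We first find equations with invertible Jacobian. Choose $m$ with $2^{-m}\kappa\le1/2$. Every element of $B^\circ/\varpi$ is a $p^m$-th power, so we can write
$$b_i=\sum_{j=0}^{m-1}\varpi^jc_{ij}^{\,p^m}+\varpi^mr_i\qquad\text{with }c_{ij},r_i\in B^\circ .$$
Put
$$f_i=T_i-\sum_{j=0}^{m-1}\varpi^j\tilde c_{ij}^{\,p^m}-\varpi^m\tilde r_i .$$
Then $f(b)=0$, and
$$\frac{\partial f_i}{\partial T_l}(b)=\delta_{il}-\sum_j\varpi^jp^mc_{ij}^{\,p^m-1}\frac{\partial\tilde c_{ij}}{\partial T_l}(b)-\varpi^m\frac{\partial\tilde r_i}{\partial T_l}(b).$$
Since $\|p\|\le1/2$, the Jacobian matrix satisfies $\|f'(b)-1\|\le2^{-m}\kappa\le1/2$.

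Next we make the equations polynomial. Let $\Lambda\ge\kappa$ bound the norms of the $f_i$, and put $\eta=1/(2\Lambda)$. Let $F_i$ be a truncation of $f_i$ plus $\varpi^NT_i^N$, where $N$ exceeds the degree of the truncation. For a long enough truncation and large $N$ we have $\|F_i-f_i\|\le\eta$. Then $C=A[T]/(F)$ is finite free by Lemma 2.1.5, and
$$\|F\|\le\Lambda,\qquad\|F(b)\|\le\eta,\qquad\|F'(b)-1\|\le\tfrac12 .$$

By Taylor expansion, $h\mapsto h-F(b+h)$ maps the ball $\|h\|\le\eta$ of $B^n$ to itself, with Lipschitz constant at most $\max(1/2,\Lambda\eta)=1/2$. Its fixed point gives $b'=b+h\in(B^\circ)^n$ with $F(b')=0$. Define $s(T_i)=b_i'$. We have $\|F'(b')-1\|\le1/2$, so $F'(b')$ is invertible. This proves part 1.

Finally, for every $c\in B$ we have
$$\|\tilde c(b')-c\|\le\eta\|\tilde c\|\le\tfrac12\|c\|.$$
Successive approximation now proves part 2. ∎

**Theorem 3.2.2.** *The following are equivalent.*

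1. *$B$ is topologically of finite type over $A$.*
2. *For every $\varepsilon>0$, some finitely generated $A^\circ/\varpi$-subalgebra of $B^\circ/\varpi$ contains $\varpi^\varepsilon(B^\circ/\varpi)$.*
3. *$B^\flat$ is topologically of finite type over $A^\flat$.*

*Proof.* Condition 2 is invariant under tilting, so it suffices to prove $1\Leftrightarrow2$. For $2\Rightarrow1$, take $\varepsilon<1$, lift the generators to $B^\circ$, and apply Lemma 2.1.4 with $N=A^\circ\langle T_1,\dots,T_r\rangle$.

For $1\Rightarrow2$, take $s:C\to B$ as in Lemma 3.2.1 and put $D=C_{\mathrm{perfd}}$. Consider the rational subset
$$V=\{|T_1|\le1,\dots,|T_n|\le1\}\subset\operatorname{Spa}(D,D^\circ).$$
By part 2 of that lemma, $s:D\to B$ extends to a surjection $\mathcal O(V)\to B$.

By Proposition 2.1.1(3) there are $g_i\in D^\flat$ with $V=\{|g_1^\sharp|\le1,\dots,|g_n^\sharp|\le1\}$. The ring $\mathcal O(V)$ depends only on the subset $V$ [Hub94, §1]. It is therefore a quotient of $D\langle U_1,\dots,U_n\rangle$ via $U_i\mapsto g_i^\sharp$. We obtain a surjection of perfectoid rings
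$$D\langle U_1^{1/p^\infty},\dots,U_n^{1/p^\infty}\rangle\to B,\qquad U^\alpha\mapsto s\big((g^\alpha)^\sharp\big),$$
which is almost surjective on power-bounded elements.

Fix $\delta>0$. For each $b\in B^\circ$ there is then a finite sum with
$$\varpi^\delta b\equiv\sum_\alpha s\big(f_\alpha\,(g^\alpha)^\sharp\big)\pmod{\varpi B^\circ},\qquad f_\alpha\in D^\circ,\quad\alpha\in\mathbf Z[1/p]^n_{\geq0}. \tag{6}$$

Choose $c>0$ such that $t^cg_i\in D^{\flat\circ}$ for all $i$, and choose $k$ with $nc/p^k\le\delta$. Put $w_i=s\big((g_i^{1/p^k})^\sharp\big)\in B^\circ$. These choices do not depend on $b$. Write each exponent in (6) as $\alpha=\beta/p^k+\gamma$, with $\beta\in\mathbf Z_{\ge0}^n$ and $0\le\gamma_i<p^{-k}$. Then $\varpi^\delta(g^\gamma)^\sharp\in D^\circ$. So (6) gives
$$\varpi^{2\delta}B^\circ\subset\sum_\beta s(D^\circ)\,w^\beta+\varpi B^\circ .$$

By Proposition 2.3.1 there is a finitely generated $M\subset B^\circ$ with $\varpi^\delta s(D^\circ)\subset M+\varpi B^\circ$. The $w_i$ and the generators of $M$ therefore generate a subalgebra of $B^\circ/\varpi$ containing $\varpi^{3\delta}(B^\circ/\varpi)$. Since $\delta$ was arbitrary, this proves condition 2. ∎

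## 3.3 Integral Morphisms

An element of $B^\flat$ is an infinite sequence of elements of $B$, and these need not lie in a finite subalgebra. The next lemma encodes the sequence in two elements. It is an analogue of Smale's embedding of the solenoid in a solid torus.

For a perfectoid $A$-algebra $R$ and $y\in R^{\flat\circ}$, put
$$\lambda(y)=\sum_{m\geq1}p^{2m}\,(y^\sharp)^m\,(y^{1/p^m})^\sharp\in R^\circ .$$
The series converges, and its formation commutes with morphisms.

**Lemma 3.3.1.** *Let $L$ be the target of a geometric point. Then $y\mapsto(y^\sharp,\lambda(y))$ is injective on $L^{\flat\circ}$.*

*Proof.* Suppose that $y\neq y'$ and $y^\sharp=y'^\sharp=a$. Then $a\ne0$ and $L$ has characteristic zero. Let $m\geq1$ be least such that $(y^{1/p^m})^\sharp\neq(y'^{1/p^m})^\sharp$. The ratio of these two elements is a primitive $p$-th root of unity.

In the series for $\lambda(y)-\lambda(y')$, the terms before the $m$-th vanish. The $m$-th term has absolute value
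$$|p|^{2m+1/(p-1)}\,|a|^{m+p^{-m}}.$$
All later terms have absolute value at most $|p|^{2m+2}|a|^{m+1}$, which is strictly smaller. Hence $\lambda(y)\ne\lambda(y')$. ∎

Recall that the tilt of a ring of integral elements $B^+$ is the ring of integral elements $B^{\flat+}$ characterized by $B^{\flat+}/B^{\flat\circ\circ}\simeq B^+/B^{\circ\circ}$.

**Theorem 3.3.2.** *Let $(A,A^+)\to(B,B^+)$ be a morphism of perfectoid Tate Huber pairs with $B^+$ integral over $A^+$. Then $B^{\flat+}$ is integral over $A^{\flat+}$.*

*Proof.* The ring $B^{\flat+}/B^{\flat\circ\circ}$ is integral over $A^{\flat+}$. So it suffices to show that every $y\in B^{\flat\circ\circ}$ is integral over $A^{\flat+}$.

Choose monic polynomials $P,Q$ over $A$ with $P(y^\sharp)=0$ and $Q(\lambda(y))=0$. Put
$$C=A[S,T]/(P(S),Q(T)),\qquad D=C_{\mathrm{perfd}},$$
and let $s:D\to B$ send $S$ to $y^\sharp$ and $T$ to $\lambda(y)$. Let $D'=(D/\ker s)_{\mathrm{perfd}}$. By Proposition 2.1.2, the map $D^\circ\to D'^\circ$ is almost surjective and $s$ factors through $D'$. Consequently $D'$ is identified, as a ring, with the subring $s(D)$ of $B$.

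We claim that $\mathcal M(B)\to\mathcal M(D')$ is surjective. Since $B$ is an integral extension of $D'$, every geometric point $D'\to L$ extends to a ring homomorphism $u:B\to L$. The ring $u(B^+)$ is integral over $u(A^+)\subset L^\circ$, so it is contained in $L^\circ$. As $B^+$ is open, $u$ is continuous. This proves the claim.

If two geometric points $u,v$ of $B$ agree on $D'$, then they agree on $y^\sharp$ and on $\lambda(y)$. By Lemma 3.3.1 we get $u^\flat(y)=v^\flat(y)$. Proposition 2.1.3 now shows that $y\in D'^\flat$, and that its norm there is less than $1$.

By the isomorphism (1) and Lemma 2.1.4, the map $D^{\flat\circ}\to D'^{\flat\circ}$ is almost surjective. For small $\varepsilon>0$ we have $y\in t^{2\varepsilon}D'^{\flat\circ}$, so $y$ lifts to an element $g\in t^\varepsilon D^{\flat\circ}$. By Corollary 2.2.3(2), $g$ is a root of a monic polynomial whose other coefficients lie in $A^{\flat\circ\circ}\subset A^{\flat+}$. The same polynomial kills $y$. ∎

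**Remark 3.3.3.** In Huber's terminology, a finite morphism of pairs is one for which $B$ is finite over $A$ and $B^+$ is integral over $A^+$. This notion is also invariant under tilting, in both directions.

Indeed, suppose that $B$ is finite over $A$. Then it contains an open, finitely generated $A^+$-submodule $M$. Each $b\in B^{\circ\circ}$ satisfies $b^NM\subset M$ for large $N$, and so is integral over $A^+$. Hence $B^+$ is integral over $A^+$ if and only if $B^+/B^{\circ\circ}$ is. The latter condition is unchanged by tilting, and Corollary 3.1.4 completes the argument.
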